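\documentclass{amsart}
\usepackage[a4paper,hmargin=30mm,vmargin=35mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\width}{width}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\newcommand{\D}{\mathbf{D}}
\newcommand{\RGamma}{\mathbf{R}\Gamma}
\newcommand{\LLambda}{\mathbf{L}\Lambda}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\pp}{\mathfrak{p}}
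\newcommand{\qq}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\cd}{\mathsf{d}}

\title[Silting objects and chains of prime ideals]{Silting objects and chains of prime ideals over commutative noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hrbek, Nakamura, and \v{S}\v{t}ov\'{\i}\v{c}ek that local cohomology produces a silting object from every slice sp-filtration of the spectrum of a commutative noetherian ring. One explicit resolution, indexed by chains of prime ideals, replaces their transfinite induction and reduces the theorem to a count of degrees. We also give short proofs that the object attached to a codimension function is tilting if the ring has a dualizing complex or is a homomorphic image of a Cohen--Macaulay ring. In the latter case we remove the assumption of finite Krull dimension.
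\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Compact tilting complexes describe the derived equivalences between rings \cite{Ric89}, but a commutative ring has few of them. The theory becomes interesting for commutative rings once compactness is dropped, as in the silting theory of Psaroudakis and Vit\'oria \cite{PV18} and of Nicol\'as, Saor\'{\i}n, and Zvonareva \cite{NSZ19}.

Let $R$ be a commutative noetherian ring. Decreasing sequences of specialization closed subsets of $\Spec R$, known as sp-filtrations, parametrize the compactly generated t-structures in the derived category $\D(R)$, by work of Alonso Tarr\'{\i}o, Jerem\'{\i}as L\'opez, and Saor\'{\i}n \cite{AJS10}. Angeleri H\"ugel and Hrbek \cite{AHH21} showed that the non-degenerate ones also parametrize the silting objects of finite type up to equivalence. This classification gives no formula for the objects. Hrbek, Nakamura, and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{HNS24} found one for \emph{slice} sp-filtrations $\Phi$, which correspond to strictly increasing functions $\f_\Phi\colon\Spec R\to\ZZ$. Our main purpose is to give a simpler proof of their theorem \cite[Theorem 1.1]{HNS24}, in its full generality.

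\begin{theorem}[Theorem \ref{silting}]\label{intro-silting}
For any commutative noetherian ring $R$ and any slice sp-filtration $\Phi$ of $\Spec R$, the object
\[T_\Phi:=\bigoplus_{\pp\in\Spec R}\Sigma^{\f_\Phi(\pp)}\RGamma_\pp R_\pp\]
is silting in $\D(R)$. The aisle of its t-structure is
\[\cY_\Phi:=\{X\in\D(R)\mid \width_R(\pp,X)>n\text{ for all }n\in\ZZ\text{ and }\pp\in\Phi(n)\}.\]
\end{theorem}

The difficulty lies in the equality $T_\Phi^{\perp_{>0}}=\cY_\Phi$. Its left side is defined by bounds on the complexes $\RHom_R(\RGamma_\pp R_\pp,X)$, and its right side by the same bounds on the complexes $\RHom_R(\RGamma_\pp R,X)$. The proof in \cite[\S4]{HNS24} introduces an ordinal-valued Krull dimension and a notion of width along specialization closed subsets. It then compares three ordinal-indexed families of subcategories by transfinite induction, using Bousfield localizations at successor ordinals and the Lukas lemma at limit ordinals. A shorter argument is given in \cite[Remark 3.14]{HNS24} when $\Phi$ is bounded and $R$ has a classical dualizing complex. We know of no other proof of the general case.

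We start instead from the following question:
\begin{center}\emph{How is $\RGamma_\pp R_\pp$ built from the objects $\RGamma_\qq R$?}\end{center}
It is the totalization of a complex
\begin{equation}\label{intro-resolution}
\cdots\longrightarrow\bigoplus_{\pp\subsetneq\qq_1\subsetneq\qq_2}\RGamma_{\qq_2}R\longrightarrow\bigoplus_{\pp\subsetneq\qq_1}\RGamma_{\qq_1}R\longrightarrow\RGamma_\pp R.
\end{equation}
The summand belonging to a chain of length $n$ is shifted by $n$ degrees, and a strictly increasing function grows by at least $n$ along that chain. The two effects cancel, and this gives the equality. The argument is the same whether or not $R$ has finite dimension, and it uses neither ordinals nor Bousfield localization. It also shows that $T_\Phi$ generates $\D(R)$, for which \cite{HNS24} invokes Neeman's classification of localizing subcategories \cite{Nee92}.

Complexes like \eqref{intro-resolution} are classical: this one is a relative form of the Roos complex, or bar construction, of a diagram over a poset. The closest precedent we know is due to \`Alvarez Montaner, Garc\'{\i}a L\'opez, and Zarzuela \cite{AGZ03}; see also Lyubeznik \cite{Lyu07}. They apply the Roos complex of a finite poset of ideals to an injective resolution to obtain a Mayer--Vietoris spectral sequence, and they check exactness on indecomposable injective modules, as we do. What we add is its use over all primes containing $\pp$, together with the degree count. The deduction of the silting property from the equality above, including the verification that $T_\Phi\in\cY_\Phi$, follows the plan of \cite{HNS24}.

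The second main result of that paper, \cite[Theorem 1.2]{HNS24}, also has a short proof, which gives a stronger statement.

\begin{theorem}[Theorems \ref{tilting-dc} and \ref{tilting-CM}]\label{intro-tilting}
Suppose that $R$ has a strongly pointwise dualizing complex, or that $R$ is a homomorphic image of a Cohen--Macaulay ring. Then $T_\Phi$ is tilting for every codimension filtration $\Phi$ of $\Spec R$.
\end{theorem}

In \cite{HNS24}, the first case rests on an equivalence between the pure derived category of flat modules and the homotopy category of injective modules. We need only local duality and adjunction. The second case is obtained there from flatness of endomorphism rings, for Cohen--Macaulay rings of finite Krull dimension; the finite-dimensional setting was developed further by Hrbek and Martini \cite{HM24}. We use a d\'evissage, which extends to infinite dimension by a finiteness theorem of Avramov, Iyengar, and Lipman \cite{AIL10}. This settles the ``only if'' direction of the tilting part of \cite[Question 7.8]{HNS24}. We do not revisit the results of \cite{HNS24} on cosilting objects and endomorphism rings, and no result of that paper is used in our proofs.

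Section \ref{preliminaries} fixes notation and states the standard facts needed for Theorem \ref{intro-silting}. We construct \eqref{intro-resolution} in Section \ref{chains} and prove the theorem in Section \ref{proof-section}. Section \ref{tilting-section} is devoted to Theorem \ref{intro-tilting}.

\section{Preliminaries}\label{preliminaries}

\noindent{\bf Convention.} Rings are commutative and noetherian, and complexes are indexed cohomologically. For a complex $X$, we write $\sup X$ and $\inf X$ for the supremum and the infimum of $\{i\mid H^iX\neq0\}$ in $\ZZ\cup\{\pm\infty\}$.

\subsection{Silting objects}
For $T\in\D(R)$, put
\[T^{\perp_{>0}}:=\{X\in\D(R)\mid\Hom_{\D(R)}(T,\Sigma^iX)=0\text{ for all }i>0\},\]
and define $T^{\perp_{\leq0}}$ and $T^{\perp_{\ZZ}}$ in the same way. A \emph{t-structure} is a pair $(\cU,\cV)$ of strictly full subcategories such that $\Hom_{\D(R)}(\cU,\cV)=0$, $\Sigma\cU\subseteq\cU$, $\Sigma^{-1}\cV\subseteq\cV$, and every $X$ fits into a triangle $U\to X\to V\to\Sigma U$ with $U\in\cU$ and $V\in\cV$. Its \emph{aisle} is $\cU$. The object $T$ is \emph{silting} if $(T^{\perp_{>0}},T^{\perp_{\leq0}})$ is a t-structure. It is \emph{tilting} if moreover $\inf\RHom_R(T,T^{(\varkappa)})\geq0$ for every cardinal $\varkappa$.

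The following criterion is part of \cite[Proposition 4.13]{PV18}. We recall the argument.

\begin{lemma}\label{criterion}
If $T^{\perp_{>0}}$ contains $T$ and is closed under coproducts, and $T^{\perp_\ZZ}=0$, then $T$ is silting.
\end{lemma}

\begin{proof}
Let $\cU$ be the closure of $T$ under $\Sigma$, extensions, and coproducts. For any object $T$, the pair $(\cU,T^{\perp_{\leq0}})$ is a t-structure \cite[\S3]{AJS03}. The hypotheses give $\cU\subseteq T^{\perp_{>0}}$. If $X\in T^{\perp_{>0}}$, then in its triangle $U\to X\to V\to\Sigma U$ we have $V\in T^{\perp_{>0}}\cap T^{\perp_{\leq0}}=0$. Hence $X\in\cU$.
\end{proof}

\subsection{Local cohomology and width}
For $\pp\in\Spec R$, let $\Gamma_\pp$ be the $\pp$-power torsion functor, $\Lambda^\pp$ the $\pp$-adic completion functor, and $E(R/\pp)$ the injective hull of $R/\pp$. By Matlis theory \cite[Theorems 18.4 and 18.5]{Mat89}, the injective modules are the direct sums of modules $E(R/\rr)$ with $\rr$ prime, and
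\begin{equation}\label{Matlis}
\Gamma_\pp E(R/\rr)=\begin{cases}E(R/\rr)&\text{if }\pp\subseteq\rr,\\0&\text{otherwise,}\end{cases}
\qquad
E(R/\rr)_\pp=\begin{cases}E(R/\rr)&\text{if }\rr\subseteq\pp,\\0&\text{otherwise.}\end{cases}
\end{equation}
The functor $\RGamma_\pp$ is given by tensoring with the \v{C}ech complex on generators of $\pp$ \cite[\S3.1]{Lip02}. In particular $\RGamma_\pp X\cong\RGamma_\pp R\Lotimes_RX$, and local cohomology is compatible with restriction of scalars. For a finitely generated module $M$ with $M_\pp\neq0$, Grothendieck's vanishing theorem \cite[Theorem 3.5.7]{BH98} says that
\begin{equation}\label{vanishing}
H^i\RGamma_\pp M_\pp=0\quad\text{unless}\quad\depth M_\pp\leq i\leq\dim M_\pp.
\end{equation}
The \emph{$\pp$-width} of $X\in\D(R)$ is $\width_R(\pp,X):=-\sup\LLambda^\pp X$. For every $X\in\D(R)$ we have
\begin{equation}\label{width}
\LLambda^\pp X\cong\RHom_R(\RGamma_\pp R,X)\qquad\text{and}\qquad\sup\LLambda^\pp X=\sup(R/\pp\Lotimes_RX).
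\end{equation}
The isomorphism is Greenlees--May duality (\cite{GM92}, \cite[\S4]{Lip02}), and the equality is due to Foxby and Iyengar \cite[Theorem 4.1]{FI03}.

\subsection{Slice sp-filtrations}
An \emph{sp-filtration} is a family $\Phi=(\Phi(n))_{n\in\ZZ}$ of specialization closed subsets of $\Spec R$ with $\Phi(n)\supseteq\Phi(n+1)$. It is a \emph{slice} sp-filtration if $\bigcup_n\Phi(n)=\Spec R$, $\bigcap_n\Phi(n)=\emptyset$, and no set $\Phi(n)\setminus\Phi(n+1)$ contains two distinct comparable primes. In that case
\[\f_\Phi(\pp):=1+\max\{n\mid\pp\in\Phi(n)\}\]
is an integer, and $\pp\subsetneq\qq$ implies $\f_\Phi(\pp)<\f_\Phi(\qq)$. Therefore
\begin{equation}\label{slice}
\f_\Phi(\qq_n)\geq\f_\Phi(\qq_0)+n\quad\text{for every chain }\qq_0\subsetneq\dots\subsetneq\qq_n\text{ in }\Spec R.
\end{equation}
A complex $X$ lies in $\cY_\Phi$ exactly when $\width_R(\pp,X)\geq\f_\Phi(\pp)$ for all $\pp$. So \eqref{width} gives
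\begin{align}
\cY_\Phi&=\{X\mid\sup\RHom_R(\RGamma_\pp R,X)\leq-\f_\Phi(\pp)\text{ for all }\pp\}\label{Y-hom}\\
&=\{X\mid\sup(R/\pp\Lotimes_RX)\leq-\f_\Phi(\pp)\text{ for all }\pp\}.\label{Y-tensor}
\end{align}

\subsection{Countable unions of complexes}
We need one familiar consequence of the Milnor exact sequence. It is the countable case of Eklof's lemma.

\begin{lemma}\label{Milnor}
Let a complex $F$ be the union of subcomplexes $0=F_0\subseteq F_1\subseteq\cdots$, and let $X\in\D(R)$ and $m\in\ZZ$. If $\sup\RHom_R(F_n/F_{n-1},X)\leq m$ for all $n\geq1$, then $\sup\RHom_R(F,X)\leq m$.
\end{lemma}

\begin{proof}
Represent $X$ by a K-injective complex $J$ of injective modules, and put $A_n:=\Hom_R(F_n,J)$. Then $\Hom_R(F,J)=\varprojlim A_n$, and each map $A_n\to A_{n-1}$ is surjective with kernel exact in degrees $>m$. So for $i>m$, all $H^iA_n$ vanish and all maps $H^{i-1}A_n\to H^{i-1}A_{n-1}$ are surjective. Hence both outer terms vanish in the exact sequence \cite[Theorem 3.5.8]{Wei94}
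\[0\to{\varprojlim}^1H^{i-1}A_n\to H^i\Hom_R(F,J)\to\varprojlim H^iA_n\to0.\qedhere\]
\end{proof}

\section{A resolution indexed by chains of prime ideals}\label{chains}

Fix a prime ideal $\pp$ of $R$.

\begin{definition}
For an $R$-module $M$ and $n\geq0$, put
\[C_n(M):=\bigoplus_{\pp=\qq_0\subsetneq\qq_1\subsetneq\dots\subsetneq\qq_n}\Gamma_{\qq_n}M,\]
where the sum runs over all chains of primes of length $n$ starting at $\pp$. Write $x[\qq_1,\dots,\qq_n]$ for an element $x\in\Gamma_{\qq_n}M$ placed in the indicated summand. For $n\geq1$, define $\partial\colon C_n(M)\to C_{n-1}(M)$ by
\[\partial(x[\qq_1,\dots,\qq_n]):=\sum_{j=1}^n(-1)^jx[\qq_1,\dots,\widehat{\qq_j},\dots,\qq_n].\]
The term $j=n$ makes sense because $\Gamma_{\qq_n}M\subseteq\Gamma_{\qq_{n-1}}M$. Finally, put $C_{-1}(M):=\Gamma_\pp M_\pp$, and let $\partial\colon C_0(M)=\Gamma_\pp M\to C_{-1}(M)$ be the localization map.
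\end{definition}

We have $\partial^2=0$ by the usual cancellation of signs, and because $(\Gamma_\qq M)_\pp=0$ for $\qq\supsetneq\pp$. The resulting complex $C_\bullet(M)$ is functorial in $M$ and commutes with direct sums.

\begin{lemma}\label{exact}
For every injective module $E$, the complex
\[\cdots\to C_1(E)\to C_0(E)\to C_{-1}(E)\to0\]
is exact.
\end{lemma}

\begin{proof}
We may assume $E=E(R/\rr)$ and use \eqref{Matlis}. If $\pp\not\subseteq\rr$, all terms vanish. If $\pp=\rr$, the complex consists of the identity map of $E$. If $\pp\subsetneq\rr$, then $C_{-1}(E)=0$, and $C_n(E)$ has one copy of $E$ for each chain with $\qq_n\subseteq\rr$. We contract this complex by appending $\rr$:
\[h(x[\qq_1,\dots,\qq_n]):=\begin{cases}(-1)^{n+1}x[\qq_1,\dots,\qq_n,\rr]&\text{if }\qq_n\neq\rr,\\0&\text{if }\qq_n=\rr.\end{cases}\]
Let $y=x[\qq_1,\dots,\qq_n]$. If $\qq_n\neq\rr$, the last term of $\partial hy$ is $y$, and the other terms add up to $-h\partial y$. If $\qq_n=\rr$, then $hy=0$, and $h$ sends the last term of $\partial y$ to $y$ and kills the others. Thus $\partial h+h\partial=\mathrm{id}$.
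\end{proof}

\begin{proposition}\label{resolution}
The object $\RGamma_\pp R_\pp$ is represented by a complex $B$ which is the union of subcomplexes $B_0\subseteq B_1\subseteq\cdots$ such that, in $\D(R)$,
\[B_0\cong\RGamma_\pp R\qquad\text{and}\qquad B_n/B_{n-1}\cong\bigoplus_{\pp\subsetneq\qq_1\subsetneq\dots\subsetneq\qq_n}\Sigma^n\RGamma_{\qq_n}R\quad\text{for }n\geq1.\]
\end{proposition}

\begin{proof}
Let $I$ be an injective resolution of $R$, and consider the double complex with columns $C_n(I)$, $n\geq-1$. Let $B$ be the direct sum totalization of the columns $n\geq0$, with $C_n(I^j)$ in degree $j-n$. The columns $0,\dots,n$ form a subcomplex $B_n$, and these subcomplexes have the stated properties.

Since $I_\pp$ is an injective resolution of $R_\pp$, it remains to show that $B\to C_{-1}(I)=\Gamma_\pp I_\pp$ is a quasi-isomorphism, that is, the totalization of all the columns is acyclic. This can be checked after localizing at each maximal ideal $\mm$. As $(\Gamma_\qq I)_\mm=0$ unless $\qq\subseteq\mm$, we have $C_n(I)_\mm=0$ for $n>\height\mm$. So the localized double complex has finitely many nonzero columns. Its rows are exact by Lemma \ref{exact}, and hence its totalization is acyclic.
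\end{proof}

\begin{example}
For $R=\ZZ$ and $\pp=0$, we have $B=B_1$. The triangle given by $B_0\subseteq B$ is that of the exact sequence $0\to\ZZ\to\QQ\to\bigoplus_{\ell\text{ prime}}\ZZ(\ell^\infty)\to0$.
\end{example}

\section{Proof of Theorem \ref{intro-silting}}\label{proof-section}

Let $\Phi$ be a slice sp-filtration of $\Spec R$, and abbreviate $\f:=\f_\Phi$ and $T:=T_\Phi$.

\begin{proposition}\label{equality}
We have $T^{\perp_{>0}}=\cY_\Phi$.
\end{proposition}

\begin{proof}
Fix $X\in\D(R)$. For each prime $\pp$, consider the conditions
\begin{align*}
(\mathrm{a}_\pp)\qquad&\sup\RHom_R(\RGamma_\pp R,X)\leq-\f(\pp),\\
(\mathrm{b}_\pp)\qquad&\sup\RHom_R(\RGamma_\pp R_\pp,X)\leq-\f(\pp).
\end{align*}
By \eqref{Y-hom}, $X\in\cY_\Phi$ means that all $(\mathrm{a}_\pp)$ hold. By the definition of $T$, $X\in T^{\perp_{>0}}$ means that all $(\mathrm{b}_\pp)$ hold.

We claim that $(\mathrm{a}_\pp)$ and $(\mathrm{b}_\pp)$ are equivalent as soon as $(\mathrm{a}_\qq)$ holds for all $\qq\supsetneq\pp$. Indeed, for a chain $\pp\subsetneq\qq_1\subsetneq\dots\subsetneq\qq_n$ with $n\geq1$, the condition $(\mathrm{a}_{\qq_n})$ and \eqref{slice} give
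\[\sup\RHom_R(\Sigma^n\RGamma_{\qq_n}R,X)\leq n-\f(\qq_n)\leq-\f(\pp).\]
Take $B$ as in Proposition \ref{resolution}. Since products of modules are exact, it follows that $\sup\RHom_R(B_n/B_{n-1},X)\leq-\f(\pp)$ for all $n\geq1$. Lemma \ref{Milnor} then gives $\sup\RHom_R(B/B_0,X)\leq-\f(\pp)$. Hence
\[H^i\RHom_R(B,X)\to H^i\RHom_R(B_0,X)\]
is bijective for all $i>-\f(\pp)$, which proves the claim.

If all $(\mathrm{a}_\pp)$ hold, the claim gives all $(\mathrm{b}_\pp)$. Conversely, if all $(\mathrm{b}_\pp)$ hold and some $(\mathrm{a}_\pp)$ fails, then a prime that is maximal with this property contradicts the claim.
\end{proof}

\begin{theorem}\label{silting}
The object $T_\Phi$ is silting, and the aisle of its t-structure is $\cY_\Phi$.
\end{theorem}

\begin{proof}
By Proposition \ref{equality}, $T^{\perp_{>0}}$ is the subcategory \eqref{Y-tensor}. We check the hypotheses of Lemma \ref{criterion} using this description. Closure under coproducts is clear.

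If $X\in T^{\perp_\ZZ}$, then every shift of $X$ lies in \eqref{Y-tensor}, so $R/\pp\Lotimes_RX=0$ for all $\pp$. Since $R$ has a finite filtration with factors of the form $R/\pp$, we get $X=0$.

Finally, for each prime $\pp$ we have
\begin{equation}\label{T-mod-p}
R/\pp\Lotimes_RT\cong\bigoplus_{\qq\supseteq\pp}\Sigma^{\f(\qq)}\RGamma_\qq(R/\pp)_\qq.
\end{equation}
By \eqref{vanishing} and \eqref{slice}, the summand indexed by $\qq$ has supremum at most $\dim(R/\pp)_\qq-\f(\qq)\leq-\f(\pp)$. Thus $T$ lies in \eqref{Y-tensor}.
\end{proof}

\section{Tilting objects from codimension functions}\label{tilting-section}

A \emph{codimension function} is a map $\cd\colon\Spec R\to\ZZ$ such that $\cd(\qq)-\cd(\pp)=\height(\qq/\pp)$ whenever $\pp\subseteq\qq$. The difference of two such functions is constant on each irreducible component of $\Spec R$, hence on each connected component. A codimension function is strictly increasing, so it equals $\f_\Phi$ for the slice sp-filtration $\Phi(n)=\{\pp\mid\cd(\pp)>n\}$. Such a $\Phi$ is called a \emph{codimension filtration}. By Theorem \ref{silting}, proving that $T=T_\Phi$ is tilting amounts to proving $\inf\RHom_R(T,T^{(\varkappa)})\geq0$ for every cardinal $\varkappa$.

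\subsection{Rings with a dualizing complex}
A \emph{strongly pointwise dualizing complex} is a complex $D$ with bounded, finitely generated cohomology such that $D_\pp$ is dualizing for $R_\pp$ for every $\pp$. By \cite[Chapter V, \S\S6--7]{Har66}, it determines a codimension function $\cd_D$ such that
\begin{equation}\label{duality}
\Sigma^{\cd_D(\pp)}\RGamma_\pp D_\pp\cong E(R/\pp)\qquad\text{and}\qquad\Sigma^{\cd_D(\pp)}\RGamma_\pp R_\pp\cong\RHom_R(D,E(R/\pp)).
\end{equation}
The second isomorphism is local duality over $R_\pp$. The first is also the starting point of the argument in \cite[\S3]{HNS24}.

\begin{theorem}\label{tilting-dc}
If $R$ has a strongly pointwise dualizing complex $D$, then $T=T_\Phi$ is tilting for every codimension filtration $\Phi$.
\end{theorem}

\begin{proof}
After shifting $D$ on each of the finitely many connected components of $\Spec R$, we may assume $\cd_D=\f_\Phi$. Put $E:=\bigoplus_\pp E(R/\pp)$. Since $D$ is represented by a bounded above complex of finitely generated free modules, $\RHom_R(D,-)$ commutes with direct sums of modules. Hence \eqref{duality} gives $T\Lotimes_RD\cong E$ and $T^{(\varkappa)}\cong\RHom_R(D,E^{(\varkappa)})$. By adjunction,
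\[\RHom_R(T,T^{(\varkappa)})\cong\RHom_R(T\Lotimes_RD,E^{(\varkappa)})\cong\RHom_R(E,E^{(\varkappa)}),\]
and the last complex has no cohomology in negative degrees.
\end{proof}

\subsection{Homomorphic images of Cohen--Macaulay rings}
The next lemma reduces the tilting condition at $\pp$ to a statement about the domain $R/\pp$. Its second part uses the standard argument for the depth zero case of the Auslander--Buchsbaum formula, a formula which also enters the proof of \cite[Proposition 6.21]{HNS24}.

\begin{lemma}\label{devissage}
Let $\pp\in\Spec R$ and $X\in\D(R)$, and put $G(-):=\RHom_R(R_\pp,-\Lotimes_RX)$. Let $M$ be a finitely generated module such that $M_\pp$ has finite length over $R_\pp$.
\begin{enumerate}
\item $\inf G(M)\geq\inf G(R/\pp)$.
\item Equality holds in \textup{(1)} if $M_\pp\neq0$ and $\inf G(R/\pp)>-\infty$.
\item $\inf\RHom_R(\RGamma_\pp R_\pp,X)\geq\inf G(R/\pp)$.
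\end{enumerate}
\end{lemma}

\begin{proof}
(1): The module $M$ has a finite filtration with factors $R/\qq$, where each prime $\qq$ satisfies $\qq=\pp$ or $\qq\not\subseteq\pp$. In the second case $G(R/\qq)=0$, because an element of $\qq\setminus\pp$ acts on its cohomology both bijectively and as zero. As $G$ sends short exact sequences to triangles, the inequality follows.

(2): By (1), we may assume that $m:=\inf G(R/\pp)$ is an integer. The prime $\pp$ is minimal in the support of $M$, so there is an exact sequence $0\to R/\pp\to M\to N\to0$. By (1) we have $H^{m-1}G(N)=0$. Hence the nonzero module $H^mG(R/\pp)$ embeds in $H^mG(M)$.

(3): Let $P$ be a K-projective resolution of $X$. Then $\LLambda^\pp X$ is the limit of the surjective tower of complexes $P/\pp^nP$, so there is a triangle
\[\LLambda^\pp X\to\prod_{n\geq1}(R/\pp^n\Lotimes_RX)\to\prod_{n\geq1}(R/\pp^n\Lotimes_RX)\to\Sigma\LLambda^\pp X.\]
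Apply $\RHom_R(R_\pp,-)$. By \eqref{width} and adjunction, the first term becomes $\RHom_R(\RGamma_\pp R_\pp,X)$. The next two become $\prod_nG(R/\pp^n)$, whose infimum is at least $\inf G(R/\pp)$ by (1). The long exact cohomology sequence gives the assertion.
\end{proof}

For a finitely generated module $M$ over a ring $S$, we have
\begin{equation}\label{AIL}
\sup\{\depth S_\fQ-\depth M_\fQ\mid\fQ\in\Spec S,\ M_\fQ\neq0\}<\infty.
\end{equation}
This is obvious if $\dim S<\infty$, which is the case treated in \cite{HNS24}. In general it is \cite[Theorem 1.1]{AIL10}. We also recall that if $S$ is Cohen--Macaulay, then the height is a codimension function on $\Spec S$, and each prime of height $h$ contains an $S$-regular sequence of length $h$; see \cite[\S17]{Mat89}. In particular, every homomorphic image of $S$ has a codimension function.

\begin{theorem}\label{tilting-CM}
Let $R$ be a homomorphic image of a Cohen--Macaulay ring $S$, possibly of infinite Krull dimension. Then $T=T_\Phi$ is tilting for every codimension filtration $\Phi$ of $\Spec R$.
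\end{theorem}

\begin{proof}
Put $\cd:=\f_\Phi$, and fix $\pp\in\Spec R$ and a cardinal $\varkappa$. We must show that $\inf\RHom_R(\RGamma_\pp R_\pp,T^{(\varkappa)})\geq-\cd(\pp)$. By Lemma \ref{devissage}(3), it is enough to prove
\begin{equation}\label{goal}
\inf\RHom_R(R_\pp,R/\pp\Lotimes_RT^{(\varkappa)})\geq-\cd(\pp).
\end{equation}

Let $\fP\in\Spec S$ be the preimage of $\pp$, let $h:=\height\fP$, and put
\[U:=\bigoplus_{\fQ\in\Spec S}\bigl(\Sigma^{\height\fQ}\RGamma_\fQ S_\fQ\bigr)^{(\varkappa)},\qquad G(-):=\RHom_S(S_\fP,-\Lotimes_SU).\]
As in \eqref{T-mod-p}, we have
\begin{equation}\label{U-mod-P}
S/\fP\Lotimes_SU\cong\bigoplus_{\fQ\supseteq\fP}\bigl(\Sigma^{\height\fQ}\RGamma_\fQ(S/\fP)_\fQ\bigr)^{(\varkappa)}.
\end{equation}
If $\fQ$ is the preimage of $\qq\supseteq\pp$, then $\cd(\qq)-\cd(\pp)=\height(\qq/\pp)=\height\fQ-h$. Comparing \eqref{T-mod-p} with \eqref{U-mod-P}, we find
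\[R/\pp\Lotimes_RT^{(\varkappa)}\cong\Sigma^{\cd(\pp)-h}(S/\fP\Lotimes_SU)\quad\text{in }\D(S).\]
Since $R_\pp\cong R\Lotimes_SS_\fP$, adjunction turns \eqref{goal} into the inequality $\inf G(S/\fP)\geq-h$.

We have $\height\fQ=\depth S_\fQ$ for all $\fQ$. So \eqref{vanishing} shows that $U$ is isomorphic to a module. Together with \eqref{AIL}, it also shows that the cohomology of \eqref{U-mod-P} is bounded below, whence $\inf G(S/\fP)>-\infty$. Choose an $S$-regular sequence $x_1,\dots,x_h$ in $\fP$ and put $M:=S/(x_1,\dots,x_h)$. Then $M_\fP$ is nonzero and of finite length, and the Koszul complex is a free resolution of $M$ of length $h$. Lemma \ref{devissage}(2), applied over $S$, now gives
\[\inf G(S/\fP)=\inf G(M)\geq\inf(M\Lotimes_SU)\geq-h.\qedhere\]
\end{proof}

\end{document}
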